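\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\noindent{\em Proof:} }
\newcommand{\QED}{\quad\mbox{\rule[-1.5pt]{6pt}{10pt}}\medskip}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}

\begin{document}
\title{Coarse--grained transport in geometric scatterers: \\
sharp bounds and the $\delta'$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a compact surface, or a chain of surfaces, with two
single--mode leads. Exner, Tater and Van\v{e}k conjectured that for a sphere
with antipodal leads the transmission probability, averaged over the
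resonances, decays as $E^{-1}$, like that of the $\delta'$ interaction. We
show that it decays as $E^{-1/2}(\ln E)^{-2}$. This rate, with an explicit
optimal constant, is an upper bound for all surfaces and all chains. For a
single surface with a nondegenerate shortest path between the junctions we
prove a lower bound of order $E^{-1}(\ln E)^{-2}$, which is attained by a
hemisphere. We also find the exact asymptotics for a sphere with arbitrary
junctions and for a straight array of $N$ spheres. With the physical coupling,
a sphere obeys the $\delta'$ law precisely when the junctions are neither
antipodal nor of equal radii.
\end{abstract}

\tableofcontents

\section{Introduction}

Configuration spaces glued from parts of different dimensions provide models
of mesoscopic transport which have a nontrivial geometry and still an explicit
S--matrix. The basic one is a compact surface with two halflines attached at
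points. At high energies $E=k^2$ the junctions are nearly opaque, and the
transmission probability $T$ consists of narrow peaks over a small background.
What one observes with a finite resolution is the local average of $T$. The
purpose of this paper is to find how this average decays.

The sphere with antipodal leads was introduced by Kiselev \cite{Ki}, who found
that its background resembles the $E^{-1}$ decay of the $\delta'$ interaction.
Exner, Tater and Van\v{e}k \cite[Thm.~4.5]{ETV} treated the physically
motivated coupling of \cite{ES}. They proved that there are peaks of height
$1+\OO(1/\ln k)$, and bounded $T$ away from them, at best by
$\OO(k^{-2}\ln^{-2}k)$. On numerical grounds they conjectured that the
coarse--grained $T$ decays as $E^{-1}$. Later the S--matrix was derived for
general manifolds \cite{BG} and studied for other positions of the junctions
on a sphere \cite{BGMP}. Gaps of periodic arrays were estimated in \cite{BEG},
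resonances were investigated in \cite{EL}, and currents in \cite{ENTZ}. The
view that the background dominates at high energies appears in \cite{BEG} and
in the review \cite{Ex}. We know of no earlier proof of a decay law for the
average, even for the sphere.

After describing the model in Section~2, we turn in Section~3 to a general
surface. With $\rho_1,\rho_2$ the contact radii and $\langle T\rangle$ the
average over a momentum window at $K$, we show that
$$
\frac{1-o(1)}{J(\sqrt{\rho_1}+\sqrt{\rho_2})^2\,K^2\ln^2K}
\;\le\;\langle T\rangle\;\le\;
\frac{2\pi+o(1)}{(\rho_1+\rho_2)\,K\ln^2K}\,.
$$
The upper bound needs no geometric assumption and holds uniformly for chains
of any length. The lower one requires a nondegenerate shortest path between
the junctions, and $J$ is the value of a Jacobi field along it. Neither proof
uses information about individual resonances. We replace averages by values at
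complex energies, an idea taken from the statistical theory of nuclear
reactions \cite{FPW,MPS}. Our upper bound has the form of the Hauser--Feshbach
expression \cite{HF}, which is obtained there from statistical hypotheses.

Section~4 is devoted to examples. For the sphere of \cite{ETV} we find an
exact formula of the Fabry--P\'erot type. It shows that the peaks dominate the
average and that the upper bound is attained, so the conjecture is false. Next
we treat arbitrary junctions on a sphere and determine when the $\delta'$ law
does hold. A hemisphere shows that the order of the lower bound is optimal,
including the logarithm. Finally we compute the asymptotics for an array of
$N$ spheres; an integral needed there is evaluated in the appendix.

\section{Surfaces coupled to leads}

\subsection{Preliminaries}

Let $\Omega$ be a smooth compact connected Riemannian surface, and let $H_0$
be its nonnegative Laplace--Beltrami operator. If $\Omega$ has a boundary, we
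assume it to be smooth and impose the Dirichlet or Neumann condition. Two
leads $[0,\infty)$, carrying wavefunctions $f_1,f_2$, are attached at interior
points $x_1\ne x_2$. Near $x_j$ the surface wavefunction behaves as
$-\frac{a_j}{2\pi}\ln\dist(x,x_j)+b_j+o(1)$. We use the self--adjoint,
time--reversal invariant conditions of \cite[Sec.~4.1]{ETV}, which for
outgoing lead coordinates read
\begin{equation}\label{bc}
f_j'(0)=-A_jf_j(0)+C_ja_j\,,\qquad b_j=C_jf_j(0)-\frac{D_j}{2\pi}\,a_j\,.
\end{equation}
Here $C_j=(2\pi\rho_j)^{-1/2}$ with $\rho_j>0$, and $A_j,D_j$ are arbitrary
real numbers. The {\em physical coupling} with contact radius $\rho_j$
corresponds to $A_j=1/(2\rho_j)$ and $D_j=-\ln\rho_j$.

A {\em chain} consists of $N\ge1$ such scatterers, not necessarily identical,
joined by segments of a length $\ell>0$. For a chain the indices $1,2$ refer
to the two external junctions. Writing $f_j(x)=f_j^-e^{-ikx}+f_j^+e^{ikx}$, we
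define the S--matrix by $f^+=Sf^-$. It is symmetric, and unitary for real $k$.
We put $T=|S_{12}|^2$ and
\begin{equation}\label{mean}
\langle T\rangle:=\frac1W\int_K^{K+W}T(k)\,dk\,,\qquad
K\to\infty\,,\quad W\to\infty\,,\quad W=o(K)\,.
\end{equation}
All statements about $\langle T\rangle$ refer to this limit. As $W=o(K)$,
averaging over the energy instead would give the same asymptotics.

\subsection{The S--matrix and its continuation}

Let $G(x,x';k)$ be the kernel of $(H_0-k^2)^{-1}$, and define the symmetric
matrix $Q(k)$ by
$$
Q_{12}=g:=G(x_1,x_2;k)\,,\qquad
Q_{jj}:=\lim_{x\to x_j}\Big[G(x,x_j;k)+\frac{\ln\dist(x,x_j)}{2\pi}\Big]\,.
$$
The surface solution $\sum_ja_jG(\cdot,x_j;k)$ has $b=Qa$. We introduce
$$
\xi_j:=\frac{A_jC_j^2}{k^2+A_j^2}\,,\qquad
\eta_j:=\frac{kC_j^2}{k^2+A_j^2}\,,\qquad
\omega_j:=\frac{k+iA_j}{\sqrt{k^2+A_j^2}}\,,
$$
and denote diagonal matrices by the same letters without the index. Put
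$Y:=Q+D/2\pi-\xi+i\eta$. The conditions (\ref{bc}) give
$(A+ik)f(0)=2ikf^-+Ca$ and $Ya=2ikC(A+ik)^{-1}f^-$, so for one scatterer
\begin{equation}\label{S}
S=\omega(I-V)\omega\,,\qquad V=2i\,\eta^{1/2}Y^{-1}\eta^{1/2}\,;
\end{equation}
cf.~\cite{ETV,BG}. For a chain we define $V$ by the first relation in
(\ref{S}). Let $r,\tilde r,t$ be the outer reflection, inner reflection and
transmission amplitudes of its first element, and let $r',t'$ refer to the
rest of the chain. Then
\begin{equation}\label{comp}
S_{11}=r+\frac{e^{2ik\ell}t^2r'}{1-e^{2ik\ell}\tilde rr'}\,,\qquad
S_{12}=\frac{e^{ik\ell}tt'}{1-e^{2ik\ell}\tilde rr'}\,.
\end{equation}
For real $k$ we have $T=|V_{12}|^2$. Unitarity and symmetry yield
\begin{equation}\label{unit}
2\,\re V=V^*V\ge0\,,
\end{equation}
where the real part is taken entrywise.

\begin{lemma}\label{l:anal}
The S--matrix of any chain is analytic for $\re k>0$, $\im k\ge0$, and
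satisfies there $\|S(k)+I\|\le2|k|/\re k$.
\end{lemma}
\Proof By (\ref{S}) and (\ref{comp}), $S$ is meromorphic for $\re k>0$. Let
$\im k>0$, and let $\psi$ be the part of a scattering solution on the surfaces
and segments. Green's formula and (\ref{bc}) give
$$
0\le\im(k^2)\,\|\psi\|^2=-\im\sum_j\overline{f_j(0)}\,f_j'(0)\,.
$$
Since $f'(0)=ik(f(0)-2f^-)$, we get $\re k\,|f(0)|\le2|k|\,|f^-|$. This is the
stated bound, because $f(0)=(S+I)f^-$. The bound excludes poles, including
real ones. \QED

\section{Transport through a general surface}

\subsection{The Green's function off the real axis}

In this subsection $k=\kappa+iy$, with $\kappa$ large and $1\le y\le\kappa$.
We recall the Hadamard construction \cite[Sec.~17.4]{Ho}. Take a star--shaped
normal neighborhood of $x_j$ with the radial variable $s$ and the volume
density $\Theta$, and put
$$
h_\nu(s):=\frac i4\Big(-\frac s{2k}\Big)^{\nu}H^{(1)}_\nu(ks)\,.
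$$
There are smooth $k$--independent functions $v_0=\Theta^{-1/2},v_1,\dots$ such
that $p_n:=\sum_{\nu\le n}v_\nu h_\nu$ satisfies
$(-\Delta-k^2)p_n=\delta_{x_j}-(\Delta v_n)h_n$. If $\chi$ is a smooth cutoff
supported in the neighborhood and equal to one near $x_j$, then
\begin{equation}\label{par}
G(\cdot,x_j;k)=\chi p_n+(H_0-k^2)^{-1}R_n\,,\qquad
R_n:=\chi(\Delta v_n)h_n+[\Delta,\chi]p_n\,.
\end{equation}
Standard bounds on the Hankel functions show that the first term of $R_n$ has
$L^2$ norm $\OO(\kappa^{-n-1/2})$, and that the second one is pointwise
$\OO(\kappa^{1/2}e^{-ys})$.

The next estimate is close to one in \cite{EL}, where the error is
$\OO(1/y)$. Below $\gamma$ is Euler's constant.

\begin{lemma}\label{l:diag}
There is a $\delta>0$ such that $g=\OO(1)$ and
$$
Q_{jj}=-\frac1{2\pi}\Big(\ln\frac k2+\gamma\Big)+\frac i4
+\OO\big(e^{-\delta y}+\kappa^{-1}\big)\,.
$$
\end{lemma}
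\Proof Use (\ref{par}) with $n=0$ and a cutoff which equals one for
$s\le\delta$ and vanishes at the other junction. Then
$\|R_0\|=\OO(\kappa^{1/2}e^{-\delta y}+\kappa^{-1/2})$. The regularized value
of $p_0$ at $x_j$ is the stated main term; call it $Q^0$. The resolvent
identity gives $\|G(\cdot,x_i;k)\|^2=\im Q_{ii}/(2\kappa y)$. By the Schwarz
inequality,
$$
|Q_{jj}-Q^0|\le\mathrm{const}\,(e^{-\delta y}+\kappa^{-1})(\im Q_{jj})^{1/2}\,.
$$
Since $\im Q^0$ is bounded, so is $\im Q_{jj}$, and the expansion follows.
Evaluating (\ref{par}) at the other junction we get $g=\OO(1)$. \QED

For the lower bound we need the following assumption.
\begin{description}
\item{(G)} The shortest path from $x_1$ to $x_2$ in $\Omega$ is unique, it
avoids the boundary, and its endpoints are not conjugate along it.
\end{description}
On a closed surface this only says that $x_2$ lies outside the cut locus of
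$x_1$, which is a closed null set. Let $d$ be the length of the path and
$J:=d\,\Theta(x_2)>0$. Equivalently, $J$ is the length at $x_2$ of the normal
Jacobi field which vanishes at $x_1$ and has a unit derivative there.

\begin{lemma}\label{l:off}
Under (G) there is an $M>0$ such that for $M\ln\kappa\le y\le3M\ln\kappa$,
$$
g=\frac{e^{i(kd+\pi/4)}}{\sqrt{8\pi Jk}}\,\big(1+\OO(\kappa^{-1})\big)\,.
$$
\end{lemma}
\Proof The map $\exp_{x_1}$ is a diffeomorphism on a convex neighborhood of
the segment representing the path. We use (\ref{par}) on its image, with
$\chi=1$ near the path. The value $p_n(x_2)$ has the stated form, so it
suffices to bound the remainder at $x_2$ by $\OO(\kappa^{-3/2}e^{-yd})$.

The set $\Sigma:=\mathrm{supp}\,\nabla\chi$ is compact and disjoint from the
path, and $s(x)\ge\dist(x_1,x)$. By uniqueness of the path there is an
$\eps>0$ with $s(x)+\dist(x,x_2)\ge d+3\eps$ on $\Sigma$. We take it so small
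that the closed $\eps$--ball around $x_2$ meets neither $\Sigma$ nor the
boundary. Split $\Sigma$ into finitely many sets $B$ of diameter at most
$\eps$. For $\varphi$ supported in $B$ consider
$$
u:=(H_0-k^2)^{-1}\varphi
=\int_0^\infty e^{ik\tau}\,\frac{\sin\tau\sqrt{H_0}}{\sqrt{H_0}}\,\varphi\,d\tau\,.
$$
By the finite propagation speed, only $\tau\ge\dist(B,x_2)-\eps$ contributes
on the ball. There $-\Delta u=k^2u$, so interior elliptic regularity gives
$$
|u(x_2)|\le\mathrm{const}\;\kappa^2e^{-y(\dist(B,x_2)-\eps)}\|\varphi\|\,.
$$
Hence $[\Delta,\chi]p_n$ contributes $\OO(\kappa^{5/2}e^{-y(d+\eps)})$, which
is sufficient if $M=4/\eps$. The other term of $R_n$ contributes
$\OO(\kappa^{-n-1/2})$, which is sufficient if $n\ge3Md+1$. \QED

\subsection{Sum rules}

For $1\le y\le\ln^2K$ we use the Gaussian mean
$$
m[f]:=\frac1{\sqrt\pi\,y}\int_{K-\sqrt K}^{K+\sqrt K}e^{-(k-K)^2/y^2}f(k)\,dk\,.
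$$
Suppose that $f$ is analytic and bounded by a power of $K$ in the rectangle
$|\re k-K|\le\sqrt K$, $0\le\im k\le y$. Then the contour can be moved to the
upper side, with an error $\OO(K^{-\infty})$. On that side the weight has
integral $1+\OO(K^{-\infty})$, and its modulus has integral at most $e$.
Consequently,
\begin{equation}\label{shift}
f=f_0+\OO(\epsilon)\ \hbox{ on the upper side}\quad\Longrightarrow\quad
m[f]=f_0+\OO(\epsilon)+\OO(K^{-\infty})
\end{equation}
for any $f_0$ independent of $k$. We fix $y_0\ge1$ with $e^{2\ell y_0}\ge32$
and denote
$$
L:=\frac{\ln K}{2\pi}\,,\qquad \tau_j:=\frac{2\pi}{\rho_jK\ln^2K}\,,\qquad
\eps_y:=e^{-\delta y}+\frac1{\ln K}\,.
$$

\begin{lemma}\label{l:sum}
For any chain, $y_0\le y\le\ln^2K$, and $i,j\in\{1,2\}$ we have
$$
m[|V_{jj}|^2]+m[T]=\tau_j\big(1+\OO(\eps_y)\big)\,,\qquad
m[V_{ij}^2]=\OO(K^{-2})\,.
$$
The constants depend only on $\ell$ and on the two end scatterers.
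\end{lemma}
\Proof By Lemma~\ref{l:anal}, $\|S\|\le4$ in the rectangle, and $V$ is
analytic and bounded there. Consider first $N=1$. On the upper side
$\eta_j=(2\pi\rho_jK)^{-1}(1+\OO(K^{-1/2}))$. Lemma~\ref{l:diag} gives
$$
\frac1{(Y^{-1})_{jj}}=Y_{jj}-\frac{g^2}{Y_{3-j,3-j}}
=-L_j+\frac i4+\OO(\eps_y)\,,
$$
where $L_j:=\frac1{2\pi}(\ln\frac K2+\gamma-D_j)$ is real. Thus on the upper
side
\begin{equation}\label{top}
V_{jj}=\frac{i}{\pi\rho_jK}\,\frac1{-L_j+i/4}+\OO(\tau_j\eps_y)\,,\qquad
V_{12}=\OO(K^{-1})\,.
\end{equation}
For $N\ge2$ the denominators in (\ref{comp}) have modulus at least $1/2$
there, while $t=\OO(K^{-1})$ and $|r'|,|t'|\le4$. The same is true at the
other end, so (\ref{top}) holds for the chain as well.

Twice the real part of the main term in (\ref{top}) equals
$\tau_j(1+\OO(1/\ln K))$. The first claim now follows from (\ref{shift}) and
from $2\,\re V_{jj}=|V_{jj}|^2+T$, the diagonal part of (\ref{unit}). The
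second one is (\ref{shift}) applied to $V_{ij}^2$. \QED

In particular, taking $y=y_0$ we get
\begin{equation}\label{unitwin}
\int_K^{K+1}\big(T+|V_{11}|^2+|V_{22}|^2\big)\,dk=\OO\Big(\frac1{K\ln^2K}\Big)\,.
\end{equation}

\subsection{The two bounds}

We can now prove the main results of the paper.

\begin{theorem}\label{t:up}
For any chain of surfaces, uniformly in $N$ and in its inner elements,
$$
\langle T\rangle\le\frac{2\pi+o(1)}{(\rho_1+\rho_2)\,K\ln^2K}\,.
$$
\end{theorem}
\Proof We have $|z|^2=2(\re z)^2-\re z^2$. By Lemma~\ref{l:sum}, therefore,
$$
m[T]=2m[(\re V_{12})^2]+\OO(K^{-2})\,,\qquad
2m[(\re V_{jj})^2]\le\tau_j^+-m[T]\,,
$$
where $\tau_j^+=\tau_j(1+c\,\eps_y)$ with a suitable constant $c$. Positivity
of the matrix (\ref{unit}) implies $(\re V_{12})^2\le\re V_{11}\,\re V_{22}$.
The Schwarz inequality then yields
$$
m[T]\le\sqrt{(\tau_1^+-m[T])(\tau_2^+-m[T])}+\OO(K^{-2})\,,
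$$
and hence
$$
m[T]\le\frac{\tau_1^+\tau_2^+}{\tau_1^++\tau_2^+}+\OO(K^{-2})
=\frac{2\pi\,(1+\OO(\eps_y))}{(\rho_1+\rho_2)K\ln^2K}\,.
$$
Fix $y$ and integrate this over Gaussian centers in $[K-y^2,K+W+y^2]$. Each
point of $[K,K+W]$ receives a total weight at least $1-e^{-y^2}$. It remains
to take the limit (\ref{mean}) and then to let $y\to\infty$. \QED

\begin{theorem}\label{t:low}
For a single surface satisfying (G), and $W\ge\ln^2K$,
$$
\langle T\rangle\ge
\frac{1-o(1)}{J(\sqrt{\rho_1}+\sqrt{\rho_2})^2\,K^2\ln^2K}\,.
$$
\end{theorem}
\Proof Take $y=2M\ln K$. We have $V_{12}=-2i\sqrt{\eta_1\eta_2}\,g/\det Y$,
and $\det Y\sim L^2$ on the upper side of the rectangle. By
Lemma~\ref{l:off}, on that side
$$
e^{-ikd}V_{12}=(1+o(1))\,e^{-i\pi/4}\,\Xi\,,\qquad
\Xi:=\sqrt{\frac{\tau_1\tau_2}{2\pi JK}}\,,
$$
while $e^{ikd}V_{12}=o(\Xi)$. Thus (\ref{shift}) gives
$|m[e^{-ikd}V_{12}]|\sim\Xi$ and, after complex conjugation,
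$m[e^{-ikd}\overline V_{12}]=o(\Xi)$. Adding the two we find
$$
m[\,|2\,\re V_{12}|\,]\ge(1-o(1))\,\Xi\,.
$$
On the other hand, the off--diagonal part of (\ref{unit}) shows that
$|2\,\re V_{12}|\le\sqrt T\,(|V_{11}|+|V_{22}|)$. By the Schwarz inequality
and Lemma~\ref{l:sum},
$$
(1-o(1))\,\Xi\le m[T]^{1/2}\big(\sqrt{\tau_1}+\sqrt{\tau_2}\big)\,.
$$
This is the claimed bound with $m[T]$ in place of $\langle T\rangle$.

The argument applies, with the same $y$, to all Gaussian centers in
$[K+\ln^{7/4}K,\,K+W-\ln^{7/4}K]$, an interval of length $(1-o(1))W$.
Integrate over them. Each point receives a total weight at most one. Since
$T\le1$, the points outside $[K,K+W]$ contribute $\OO(K^{-\infty})$. \QED

Both theorems are sharp in the sense shown below. We do not claim that the
constant in Theorem~\ref{t:low} is optimal, and we leave open where a generic
surface lies between the two bounds.

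\section{Spherical scatterers}

Let $\Omega$ be the unit sphere, $\theta\in(0,\pi]$ the distance between the
junctions, and $k^2=\mu(\mu+1)$ with $\mu>0$. The Green's function at distance
$\vartheta$ is $-P_\mu(-\cos\vartheta)/(4\sin\pi\mu)$, where $P_\mu$ is the
Legendre function. Its known regularization (see, e.g., \cite{BEG}) gives, for
real $k$, $Y_{jj}=X_j+i\eta_j$ with
\begin{equation}\label{sph}
X_j=-\Lambda_j-\frac14\cot\pi\mu\,,\qquad g=-\frac P{4\sin\pi\mu}\,,\qquad
P:=P_\mu(-\cos\theta)\,.
\end{equation}
Here $\Lambda_j:=\frac1{2\pi}(\psi(\mu+1)+\gamma-\ln2-D_j)+\xi_j$ and $\psi$
is the digamma function. Thus $\Lambda_j=\frac{\ln k}{2\pi}+\OO(1)$ and
$\Lambda_j'=\OO(k^{-1})$. We have $P=1$ for $\theta=\pi$. For a fixed
$\theta<\pi$, the Mehler--Dirichlet formula \cite[\S14.12]{DLMF} yields
\begin{equation}\label{leg}
P=\sqrt{\frac2{\pi\mu\sin\theta}}\,
\Big[\cos\Big((\mu+\tfrac12)(\pi-\theta)-\frac\pi4\Big)+\OO(\mu^{-1})\Big]\,,
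\qquad P'=\OO(\mu^{-1/2})\,.
\end{equation}
In this section $l$ is a large integer and $L:=\ln l/2\pi$. The following
observation will be used twice.

\begin{lemma}\label{l:dens}
Let $\phi_l=al+b+(c+o(1))/\ln l$ with real $a,b$ and $c\ne0$. The proportion
of integers $l\in[K,K+W]$ with $|\sin\phi_l|<\ln^{-2}l$ tends to zero.
\end{lemma}
\Proof If $a/\pi$ is irrational, $al$ is equidistributed modulo $\pi$,
uniformly in the starting point. If it is rational, $al+b$ takes finitely many
values modulo $\pi$, and then no large $l$ satisfies the inequality. \QED

\subsection{A bubble with antipodal leads}

We start with the setting of \cite{ETV}, where $\theta=\pi$ and the two
junctions are identical, and drop the index $j$. Define $\Am>0$,
$\alpha\in(0,\pi)$ and $\Phi$ for large $k$ by
$$
\Am\,e^{i\alpha}:=\frac2\eta\Big[\Big(\Lambda+\frac i4\Big)^2+\eta^2\Big]\,,
\qquad\Phi:=\pi\mu+\alpha\,.
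$$
Then $\Am\sim\pi^{-1}\rho k\ln^2k$ and $\alpha\sim\pi/\ln k$, while
$\Am'/\Am$ and $\Phi'-\pi$ are $\OO(k^{-1})$. Let $k_l$ solve $\Phi=\pi l$,
and let $I_l$ be the interval on which $|\Phi-\pi l|\le\pi/2$. We have
\begin{equation}\label{kl}
k_l=l+\frac12-\frac{1+o(1)}{\ln l}\,.
\end{equation}

\begin{theorem}\label{t:fp}
In this situation $T=(1+\Am^2\sin^2\Phi)^{-1}$. In particular,
$$
T(k_l)=1\,,\qquad\min_{I_l}T\sim\frac{\pi^2}{\rho^2l^2\ln^4l}\,,\qquad
\int_{I_l}T\,dk\sim\frac\pi{\rho\,l\ln^2l}\,.
$$
\end{theorem}
\Proof By (\ref{S}), $t=2i\eta\,\omega^2g/\det Y$ and
$r=\omega^2(X^2+\eta^2-g^2)/\det Y$, where $\det Y=(X+i\eta)^2-g^2$. From
(\ref{sph}) we get $X^2-g^2=\Lambda^2-\frac1{16}+\frac\Lambda2\cot\pi\mu$.
Hence $|r/t|=|\beta|$ with
$$
\beta:=-\frac{X^2+\eta^2-g^2}{2\eta g}
=\frac2\eta\Big[\Big(\Lambda^2+\eta^2-\frac1{16}\Big)\sin\pi\mu
+\frac\Lambda2\cos\pi\mu\Big]=\Am\sin\Phi\,,
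$$
and unitarity gives $T=(1+\beta^2)^{-1}$. The last asymptotics follows from
$\int_0^\pi(1+\Am^2\sin^2\Phi)^{-1}d\Phi=\pi(1+\Am^2)^{-1/2}$. \QED

The intervals $I_l$ have length $1+o(1)$. The mean of $T$ over one peak, or
over ten as in \cite{ETV}, thus decays as $E^{-1/2}(\ln E)^{-2}$, and the
conjecture fails. The background is of order $E^{-1}(\ln E)^{-4}$, so its
contribution to the mean is negligible.

\subsection{A bubble with general junctions}

\begin{theorem}\label{t:sph}
(i) If $\theta=\pi$ or $D_1=D_2$, then
$$
\langle T\rangle\sim\frac{2\pi}{(\rho_1+\rho_2)\,K\ln^2K}\,.
$$
(ii) If $\theta<\pi$ and $D_1\ne D_2$, then
$$
\langle T\rangle\sim
\frac{2(\rho_1+\rho_2)}{\rho_1\rho_2\,(D_1-D_2)^2\sin\theta}\;\frac1{K^2}\,.
$$
\end{theorem}
\Proof With $h:=X_1X_2-g^2$ we have
\begin{equation}\label{Th}
T=\frac{4\eta_1\eta_2\,g^2}{|\det Y|^2}
=\frac{4\eta_1\eta_2\,g^2}{(h-\eta_1\eta_2)^2+(\eta_1X_2+\eta_2X_1)^2}\,.
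\end{equation}
We call the interval on which $l-1<\mu<l$ the $l$--th period.

In case (i), Theorem~\ref{t:up} leaves only the lower bound to be proved. At a
zero $k_*$ of $h$ put $\Gamma:=|\eta_1X_2+\eta_2X_1|/|h'|$. Suppose that
$\eta_1\eta_2=o(\Gamma|h'|)$. Suppose also that for each fixed $R$ the
functions $X_j,g,h'$ are constant up to factors $1+o(1)$ on
$|k-k_*|\le R\Gamma$. Then (\ref{Th}) is asymptotically a Lorentzian on this
interval, and its integral is
$$
\Big(\frac2\pi\arctan R+o(1)\Big)\Pi\,,\qquad
\Pi:=\frac{4\pi\eta_1\eta_2\,g^2}{|h'|\,|\eta_1X_2+\eta_2X_1|}\,.
$$
As $R$ is arbitrary, it suffices to find, in all periods apart from a
vanishing proportion, such peaks of total weight asymptotic to
$$
\Pi_0:=\frac{\eta_1\eta_2}{(\eta_1+\eta_2)L^2}
\sim\frac{2\pi}{(\rho_1+\rho_2)\,l\ln^2l}\,.
$$

Let $\theta=\pi$. Then
$h=\Lambda_1\Lambda_2-\frac1{16}+\frac14(\Lambda_1+\Lambda_2)\cot\pi\mu$ has a
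zero in each period, at which $\cot\pi\mu\sim-2L$. At this point
$X_j\sim-L/2$, $g^2\sim L^2/4$, and $|h'|\sim8\pi Lg^2$. These relations
persist at distances $o(1/L)$ from it, and $\Gamma=\OO(l^{-1}L^{-2})$. The
assumptions are therefore satisfied, and $\Pi\sim\Pi_0$.

Now let $\theta<\pi$. In each period $X_1$ increases from $-\infty$ to
$\infty$, with $X_1'\sim\pi/(4\sin^2\pi\mu)$. It vanishes at
$\mu=l-(1+o(1))/(2\ln l)$; let $P_*,g_*$ be the values of $P,g$ at this point.
By (\ref{sph}) and (\ref{leg}), wherever $X_1=\OO(1)$ we have
\begin{equation}\label{loc}
X_j'\sim4\pi L^2\,,\quad|g|\sim L|P|\,,\quad g'=\OO(l^{-1/2}L^2)\,,\quad
P=P_*+o(l^{-1/2})\,.
\end{equation}

If $D_1=D_2$, then $X_1-X_2=\OO(l^{-2})$. By (\ref{leg}) and
Lemma~\ref{l:dens}, $|g_*|\ge\mathrm{const}\;l^{-1/2}L^{-1}$ apart from a
vanishing proportion of the periods. On the interval where $|X_1|\le2|g_*|$,
(\ref{loc}) gives $g\sim g_*$. Hence $h$ has two zeros there, at which
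$X_j\sim\pm g_*$ and $|h'|\sim8\pi L^2|g_*|$. Again
$\Gamma=\OO(l^{-1}L^{-2})$. Over a distance $R\Gamma$ the $X_j$ change by
$\OO(l^{-1})=o(g_*)$, so the assumptions hold and the two intervals are
disjoint. Each peak has $\Pi\sim\Pi_0/2$, which proves (i).

In case (ii), $X_2-X_1\to b:=(D_2-D_1)/2\pi\ne0$. Taking $X_1$ as the
variable, we write the integral of $T$ over a period as
$$
(1+o(1))\,\frac{\eta_1\eta_2}\pi\int_{-\infty}^\infty
\frac{P^2\,dX_1}{|Y_{11}Y_{22}-g^2|^2}\,.
$$
Here $g^2=P^2(\frac1{16}+(X_1+\Lambda_1)^2)=\OO(L^2/l)(1+X_1^2)$. Fix
$0<\eps<|b|/3$. Where $|X_1|,|X_2|\ge\eps$, we have
$|\det Y|\ge c_\eps(1+X_1^2)$, so this region contributes $\OO(l^{-3})$.

For $|X_1|\le\eps$ write $\det Y=Y_{22}(Y_{11}-g^2/Y_{22})$. The first factor
has modulus $|b|+\OO(\eps)+o(1)$. By (\ref{loc}), the second one has imaginary
part $\eta_1(1+o(1))$, and its real part is $X_1+o(1)$, with
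$X_1$--derivative $1+o(1)$. This region therefore contributes
$$
\eta_2\,b^{-2}\big(P_*^2+o(l^{-1})\big)\big(1+\OO(\eps)+o(1)\big)\,.
$$
The region $|X_2|\le\eps$ gives the same with $\eta_1$ in place of $\eta_2$.
As $\eps$ is arbitrary, the integral over the period is
$(\eta_1+\eta_2)b^{-2}P_*^2+o(l^{-2})$. Since $0<\theta<\pi$, (\ref{leg})
shows that the mean of $P_*^2$ over the periods in the window is asymptotic to
$(\pi K\sin\theta)^{-1}$. This proves (ii). \QED

Part (i) shows that the constant in Theorem~\ref{t:up} is optimal for all
$\rho_1,\rho_2$. For the physical coupling $D_1-D_2=\ln(\rho_2/\rho_1)$, so
the $\delta'$ law holds if and only if $\theta<\pi$ and $\rho_1\ne\rho_2$.

\subsection{A hemisphere}

\begin{theorem}\label{t:hemi}
Let $\Omega$ be the unit hemisphere with the Dirichlet or Neumann condition.
Let $x_1$ be its pole, $\dist(x_1,x_2)=\theta\in(0,\pi/2)$, and $D_1=D_2$. For
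$W\ge\ln^2K$, the quantity $K^2\ln^2K\,\langle T\rangle$ stays between two
positive constants.
\end{theorem}
\Proof Condition (G) holds, so the lower bound is Theorem~\ref{t:low}. The
Green's function is that of the sphere plus or minus its mirror image. The
images of $x_1$ and $x_2$ are at distances $\pi$ and $\pi-2\theta$ from the
respective points, and the image of $x_2$ is at distance $\pi-\theta$ from
$x_1$. By (\ref{leg}),
$$
|Y_{11}-Y_{22}|=\frac{1+\OO(k^{-1/2})}{4|\sin\pi\mu|}\,,\qquad
|g|=\frac{\OO(k^{-1/2})}{|\sin\pi\mu|}\,.
$$
Hence $|g|\le\mathrm{const}\;k^{-1/2}\max_j|Y_{jj}|$. By (\ref{S}) this means
that $T\le\mathrm{const}\;k^{-1}(|V_{11}|^2+|V_{22}|^2)$, and the upper bound
follows from (\ref{unitwin}). \QED

\subsection{A straight chain of bubbles}

Finally, consider $N$ copies of the scatterer of Section~4.1. The Chebyshev
formula for serial structures, see \cite{SWM} and \cite[Thm.~2.1]{ETV}, states
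that the chain has the transmission probability
\begin{equation}\label{cheb}
T_N=\frac1{1+\beta^2U_{N-1}(\zeta)^2}\,,\qquad
\zeta:=\re\frac{e^{-ik\ell}}t\,,
\end{equation}
where $U_n$ is the Chebyshev polynomial of the second kind. We define
$$
F_N(\phi):=\frac{(1+\sin\phi)^{N-1}+(1-\sin\phi)^{N-1}}
{(1+\sin\phi)^N+(1-\sin\phi)^N}\,\in\,\Big[\frac12,1\Big]\,.
$$
It is shown in the appendix that for $\sin\phi\ne0$,
\begin{equation}\label{int}
\int_{-\infty}^\infty\frac{dx}{1+x^2U_{N-1}(\cos\phi+x\sin\phi)^2}
=\pi F_N(\phi)\,.
\end{equation}

\begin{theorem}\label{t:arr}
For every $N\ge1$ and $\ell>0$,
$$
\langle T_N\rangle\sim\frac{\pi\,\overline F_N(\ell)}{\rho\,K\ln^2K}\,,\qquad
\overline F_N(\ell):=\lim_{n\to\infty}\frac1n\sum_{l=1}^n
F_N\big((l+\tfrac12)\ell\big)\,.
$$
\end{theorem}
\Proof The formul\ae\ in the proof of Theorem~\ref{t:fp} give
$\omega^2/t=p+iq$ and $\zeta=p\cos\phi+q\sin\phi$, where
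$$
p=4\Lambda\sin\pi\mu+\cos\pi\mu\,,\quad q=\beta-4\eta\sin\pi\mu\,,\quad
\phi=k\ell+2\arctan\frac Ak\,.
$$
On $I_l$ we have $p,p'=\OO(L)$ and $q'=\OO(\Am)$. Moreover, $|\beta|$ is
comparable to $\Am|k-k_l|$, and $\Am$ to $lL^2$. Put $\phi_l:=\phi(k_l)$. By
(\ref{kl}) this sequence satisfies the hypothesis of Lemma~\ref{l:dens}, so by
(\ref{unitwin}) we may discard the $l$ with $|\sin\phi_l|<\ln^{-2}l$. For the
others we shall prove that
\begin{equation}\label{per}
\int_{I_l}T_N\,dk=\frac{F_N(\phi_l)+o(1)}{\Am(k_l)}\,.
\end{equation}
This is sufficient. Indeed, $F_N$ is continuous and $\pi$--periodic, and the
means of $F_N((l+\frac12)\ell)$ converge uniformly in the starting point.

Put $B:=l^{1/(N+2)}$, and consider first the part of $I_l$ where
$|\beta|\le B$. There $|k-k_l|=\OO(B/\Am)$ and $|\beta'|\sim\pi\Am(k_l)$. The
identity $p^2+q^2=1+\beta^2$ gives $p(k_l)=\pm1+\OO(l^{-2})$. Hence
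$$
\zeta=\pm(\cos\phi_l+x\sin\phi_l)+\OO(B^2/l)\,,\qquad x:=\pm\beta\,.
$$
Dropping the error term changes $\beta U_{N-1}(\zeta)$ by
$\OO(B^{N+1}/l)=o(1)$. Since $\ln(1+u^2)$ is a Lipschitz function of $u$, this
changes $T_N$ by a factor $1+o(1)$. We thus obtain the integral (\ref{int}),
restricted to $|x|\le B$, times $(1+o(1))/\pi\Am(k_l)$. Its tail is at most
$2/B$: for $|x|\ge B$ the argument of $U_{N-1}$ lies outside $(-1,1)$, where
$|U_{N-1}|\ge1$. This part therefore gives the right--hand side of
(\ref{per}).

Where $|\beta|>B$ and $|\zeta|\ge1$, we have $T_N\le\beta^{-2}$, so the
contribution is $\OO(1/(\Am B))$.

It remains to treat the set where $|\beta|>B$ and $|\zeta|<1$. On it
$|q\sin\phi|\le1+|p|=\OO(L)$, so $\sin\phi=\OO(L/B)$. Comparing this with
$|\sin\phi_l|\ge\ln^{-2}l$, we get $|k-k_l|\ge cL^{-2}$, where $c$ denotes
various positive constants. Hence $|\beta|\ge cl$, which improves the previous
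bound to $\sin\phi=\OO(L/l)$. The set is therefore covered by a bounded number
of intervals of length $\OO(L/l)$ around zeros of $\sin\phi$. On these
intervals $|\beta|\ge cl$ and $\zeta'=q\phi'\cos\phi+\OO(L^3)$, so
$|\zeta'|\ge cl$. Their contribution is at most
$$
\frac{\mathrm{const}}l\int_{-1}^1\frac{d\zeta}{1+c^2l^2U_{N-1}(\zeta)^2}
=\OO(l^{-2})\,,
$$
because the zeros of $U_{N-1}$ are simple. This proves (\ref{per}). \QED

Thus lengthening the chain reduces the leading term by at most a factor of
two. If $\ell/\pi$ is irrational, $\overline F_N$ is the mean of $F_N$ over a
period. Then $\overline F_1=1$, $\overline F_2=1/\sqrt2$, and
$\overline F_N\to2/\pi$ as $N\to\infty$. If $\ell$ is a multiple of $2\pi$,
then $\overline F_N=1$, so Theorem~\ref{t:up} is sharp for every $N$.

\appendix
\section{An integral with Chebyshev polynomials}

We prove (\ref{int}) by the classical method for integrating the inverse
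squared modulus of a polynomial with all zeros in a halfplane. We may assume
$0<\phi<\pi$, and we write $s=\sin\phi$, $c=\cos\phi$. Let $\TT_n$ be the
Chebyshev polynomials of the first kind, and $U_{-1}=0$. Recall that
$$
\TT_N^2+(1-z^2)U_{N-1}^2=1\,,\qquad \TT_{N-1}U_{N-1}-\TT_NU_{N-2}=1\,.
$$
Put $a:=(1-cz)U_{N-1}(z)$ and $b:=s\,\TT_N(z)$. The first identity gives
$a^2+b^2=s^2+(z-c)^2U_{N-1}^2$. The substitution $z=c+xs$ therefore turns the
integral into $s\int(a^2+b^2)^{-1}dz$.

The polynomial $a+ib$ has degree $N$ and no real zeros, so the number of its
zeros in the upper halfplane does not depend on $\phi$. For $\phi=\pi/2$ it
equals $\TT_N'/N+i\TT_N$. Its zeros then satisfy $\sum_j(z-z_j)^{-1}=-iN$,
where $z_j$ are the real zeros of $\TT_N$, and this forces $\im z>0$. Hence
all the zeros lie in the upper halfplane for every $\phi$.

By continuity we may suppose $c\ne0$. With
$\lambda:=\TT_{N-1}(1/c)/\TT_N(1/c)$, the functions
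$$
u:=\frac{\TT_{N-1}-\lambda\TT_N}{1-cz}\,,\qquad
v:=\frac{\lambda U_{N-1}-U_{N-2}}s
$$
are real polynomials, and $ua+vb=1$ by the second identity. On the real axis,
therefore, $(a^2+b^2)^{-1}$ is the real part of $(u+iv)/(a+ib)$. Comparing the
leading coefficients we find
$$
\frac{u+iv}{a+ib}=-\frac{i\lambda}{cs\,z}+\OO(z^{-2})\,,\qquad|z|\to\infty\,.
$$
Closing the contour in the lower halfplane gives
$s\int(a^2+b^2)^{-1}dz=\pi\lambda/c$. Finally,
$2c^n\TT_n(1/c)=(1+s)^n+(1-s)^n$, so $\lambda/c=F_N(\phi)$.

\end{document}
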